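\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\newcommand{\F}{\mathrm{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
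\newcommand{\cInd}{\mathrm{c\text{-}Ind}}
\newcommand{\scusp}{\mathrm{scusp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\bi}{\mathbf{i}}

\title{On the projective dimension of modular representations of $\GL_n$ over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Let $\F$ be a finite extension of $\mathbb{Q}_p$ and $\ell\neq p$ a prime. We ask which irreducible smooth representations of $\GL_n(\F)$ over $\fl$ have finite projective dimension when $\ell$ is not banal. For $\ell$ larger than a constant depending only on $n$, we determine the supercuspidal supports of these representations: they are the supports none of whose components is stable under the twist by $\lvert\det\rvert$. The existence half of this statement holds for every $\ell$. Also for every $\ell$, we give a criterion in terms of Jacquet modules, and we prove that every $\square$-irreducible representation has finite projective dimension.

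\tableofcontents

\section{Introduction}
Let $\F$ be a finite extension of $\mathbb{Q}_p$ whose residue field has $q$ elements, and let $G_n=\GL_n(\F)$. By a theorem of Bernstein, every smooth complex representation of $G_n$ has a finite projective resolution. Explicit resolutions were given by Schneider and Stuhler \cite{SS}. Vign\'eras \cite{V2} carried their construction over to the field $R=\fl$, $\ell\neq p$, and the theorem remains true when $\ell$ is \emph{banal}, that is, prime to $\lvert\GL_n(\mathbb{F}_q)\rvert$. For every other $\ell$ it fails already for the trivial representation. This leaves the problem of deciding which irreducible representations keep a finite projective dimension.

Similar questions have been studied for Hecke algebras. In characteristic $p$, Ollivier and Schneider \cite{OS} found simple modules of infinite projective dimension over pro-$p$ Iwahori--Hecke algebras, and Kozio\l{} \cite{Koz} investigated which simple modules have finite projective dimension. Quiver Hecke algebras of finite type have finite global dimension by Kato \cite{Kat} and McNamara \cite{McN}. Non-banal primes correspond to affine type $A$, where this is false; see the example of type $A_1^{(1)}$ in \cite{Bru}. Murata \cite{Mur} showed that, in any type, the quotients of a quiver Hecke algebra attached to elements of the Weyl group have finite projective dimension as modules.

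To state our results, let $\nu=\lvert\det\rvert$, viewed as a character with values in $R^\times$. The \emph{line} of a cuspidal representation $\rho$ is the finite set $\ZZ[\rho]=\{[\rho\nu^i]:i\in\ZZ\}$. A \emph{support} $\fs$ is a finite formal sum of classes of supercuspidal representations, and every irreducible representation $\pi$ has a supercuspidal support $\scusp(\pi)$. The \emph{components} of $\fs$ are its non-zero parts on the individual lines. We call $\fs$ \emph{$\nu$-stable} if $\fs\neq0$ and $\fs\nu=\fs$. Thus a component is $\nu$-stable when all members of its line occur in it equally often. As in \cite{MS3}, $\fs$ is \emph{banal} if it contains no complete line. Our main theorem locates the irreducible representations of finite projective dimension.

\begin{main}\label{A}
Let $\fs$ be the supercuspidal support of an irreducible representation of $G_n$.
\begin{enumerate}
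\item All irreducible representations with support $\fs$ have finite projective dimension if and only if $\fs$ is banal.
\item If no component of $\fs$ is $\nu$-stable, some irreducible representation with support $\fs$ has finite projective dimension.
\item There is a constant $c(n)$, independent of $\F$ and $\fs$, with the following property. If $\ell>c(n)$ and some component of $\fs$ is $\nu$-stable, then no irreducible representation with support $\fs$ has finite projective dimension.
\end{enumerate}
\end{main}

Part (1) is the easy part. By (2), finite projective dimension occurs in supports containing arbitrarily many complete lines. Both rest on the following criterion. Write $\times$ and $r_\alpha$ for normalized parabolic induction and restriction. If $\tau_1\otimes\tau_2$ is an irreducible subquotient of $r_{(n_1,n_2)}(\pi)$, we call $\tau_1$ a \emph{left factor} of $\pi$ when $n_1\geq1$, and $\tau_2$ a \emph{right factor} of $\pi$ when $n_2\geq1$.

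\begin{main}\label{B}
A representation of $G_n$ of finite length and infinite projective dimension has a left factor with $\nu$-stable support and a right factor with $\nu$-stable support.
\end{main}

The closest earlier result we know of is that of Murata mentioned above, which concerns modules over quiver Hecke algebras whose restrictions are constrained on one side.

Our third theorem gives a sufficient condition of another kind. Following Lapid and M\'inguez \cite{LM}, $\pi$ is called \emph{$\square$-irreducible} if $\pi\times\pi$ is irreducible. These are the analogues of the real modules of Kang, Kashiwara, Kim and Oh \cite{KKKO}. Their theory over $\fl$ is due to Droschl \cite{Dro}.

\begin{main}\label{C}
For every $\ell\neq p$, every $\square$-irreducible representation of $G_n$ has projective dimension at most $n$.
\end{main}

We detect infinite projective dimension by the Tate cohomology of shifted cyclic subgroups in the sense of Dade \cite{Dad} and Carlson \cite{Car}. In Section \ref{S:tate} we compute its effect on Jacquet modules, on induced representations and on the Bernstein center, and we deduce Theorem \ref{B}. For groups of order $\ell$ these techniques go back to Treumann and Venkatesh \cite{TV}; see \cite{DN} for Jacquet modules, and \cite{HKP} for related functors on representations of symmetric groups. In Section \ref{S:square} we prove Theorem \ref{C}. The point is that an intertwining operator moves a certain summand of the Tate cohomology of $\pi\times\pi$, which a scalar cannot do. Section \ref{S:klr} contains a degree estimate for resolutions over quiver Hecke algebras, and Theorem \ref{A} is proved in Section \ref{S:supp}.

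\begin{rem}
For a fixed field only finitely many primes are non-banal, so it matters that $c(n)$ does not depend on $\F$. Two things are not done here. We do not prove Theorem \ref{A}(3) for $\ell\leq c(n)$, nor do we estimate $c(n)$. And within a support as in (2), we give necessary conditions and sufficient conditions for finite projective dimension, but not a complete list.
\end{rem}

\section{Notation and preliminaries}
\subsection{}\label{S:not}
Let $\fo$ be the ring of integers of $\F$ and $\varpi$ a uniformizer, and fix a square root of $q$ in $R=\fl$. Representations are smooth and over $R$ unless stated otherwise. Projective dimension always refers to the category of all smooth representations. For a composition $\alpha$ of $n$, let $G_\alpha$ be the corresponding standard Levi subgroup of $G_n$. We refer to \cite{V1} for admissibility, Schur's lemma, the geometric lemma and the fact that $\times$ and $r_\alpha$ preserve finite length. For cuspidal and supercuspidal supports we refer to \cite{V3}, \cite{MS1}.

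For $\rho$ cuspidal, let $o(\rho)$ be the cardinality of $\ZZ[\rho]$. We use the following facts.
\begin{enumerate}
\item[(C1)] A cuspidal representation $c$ which is not supercuspidal has $o(c)=1$. If $\rho$ is supercuspidal, then $\rho\times\rho\nu\times\dots\times\rho\nu^{o(\rho)-1}$ has a cuspidal subquotient $c$ with $o(c)=1$ \cite[\S6]{MS1}.
\item[(C2)] Every irreducible representation is a product of irreducible representations whose cuspidal supports lie in pairwise distinct lines, one line each \cite[Proposition 5.9]{MS1}, \cite[Lemma 2.4.1]{Dro}.
\item[(C3)] The support of a right factor of $\pi_1\times\pi_2$ has the form $\ft_1+\ft_2$, where $\ft_i$ is zero or the support of a right factor of $\pi_i$. In particular, the support of a right factor of an irreducible $\pi$ is contained in $\scusp(\pi)$. This follows from the geometric lemma.
\end{enumerate}

\subsection{Projective dimension}
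\begin{lemma}\label{L:pd}
Let $\alpha$ be a composition of $n$ and $V$ an admissible representation of $G=G_\alpha$. The following are equivalent.
\begin{enumerate}
\item $V$ has finite projective dimension.
\item $V$ is projective over every elementary abelian $\ell$-subgroup of $G$.
\item $V$ is projective as a smooth representation of every compact open subgroup of $G$.
\item $V$ has projective dimension at most $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1), and let $E\subseteq G$ be a finite $\ell$-group. For $K$ open and pro-$p$, the group $E$ acts freely on $G/K$. The representations $\cInd_K^GR$ are projective generators, so projective representations of $G$ are projective over $E$. Hence $V$ has finite projective dimension over the self-injective algebra $R[E]$, which gives (2).

Assume (2), and let $K$ be compact open. Choose open normal pro-$p$ subgroups $K_1\supseteq K_2\supseteq\dots$ of $K$ with trivial intersection. Averaging over them splits the inclusions $V^{K_{r-1}}\subseteq V^{K_r}$, so that
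\begin{equation}\label{E:sum}
V=\bigoplus_{r\geq1}V_r,\qquad V^{K_r}=V_1\oplus\dots\oplus V_r,
\end{equation}
with $V_r$ a finite-dimensional representation of $K/K_r$. By the Schur--Zassenhaus theorem, every $\ell$-subgroup of $K/K_r$ lifts to $K$. By Chouinard's theorem \cite{Cho}, projectivity over a finite group is detected on elementary abelian $\ell$-subgroups, so $V_r$ is projective over $K/K_r$. Taking $K_r$-invariants is exact, so $V_r$ is projective over $K$. This gives (3).

Assume (3). The extended building of $G$ is a contractible $n$-dimensional cell complex on which $G$ acts with compact open stabilizers, each fixing its cell pointwise. For $G_n$, take as cells the chains of lattices $L_0\supsetneq\dots\supsetneq L_j\supseteq\varpi L_0$. The cellular chain complex tensored with $V$ is a resolution of $V$ of length $n$ by direct sums of representations $\cInd_K^GV$ with $K$ compact open. This gives (4), which implies (1).
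\end{proof}

\begin{lemma}\label{L:functors}
Parabolic restriction and parabolic induction preserve the class of representations of finite length and finite projective dimension.
\end{lemma}
\begin{proof}
The functor $r_\alpha$ is exact and has an exact right adjoint, so it preserves projective resolutions. Now let $\sigma$ be a representation of $G_\alpha$ in our class, and let $K_r=1+\varpi^rM_n(\fo)$. The space $\sigma^{K_r\cap G_\alpha}$ is projective over $G_\alpha(\fo/\varpi^r)$. It is then projective over the parabolic subgroup of $\GL_n(\fo/\varpi^r)$ with this Levi factor, whose radical is a $p$-group. Inducing it to $\GL_n(\fo/\varpi^r)$ gives the $K_r$-invariants of the parabolic induction of $\sigma$, which are therefore projective. Every finite subgroup of $G_n$ is conjugate into $\GL_n(\fo)$, so condition (2) of Lemma \ref{L:pd} holds by \eqref{E:sum}.
\end{proof}

\subsection{Shifted cyclic subgroups}
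A \emph{point} of $G=G_\alpha$ is a pair $(E,u)$ of the following kind. The group $E\subseteq G$ is a non-trivial elementary abelian $\ell$-group with a basis $g_1,\dots,g_r$, and
\[u=z_1(g_1-1)+\dots+z_r(g_r-1)\in R[E],\]
where $z_1,\dots,z_r\in R$ are linearly independent over $\mathbb{F}_\ell$. The subalgebra $R[u]$ is isomorphic to $R[Y]/(Y^\ell)$. For an $R[E]$-module $V$ we consider the Tate cohomology
\[\Phi(V)=\Phi_u(V)=\ker u/\mathrm{im}\,u^{\ell-1}\ \oplus\ \ker u^{\ell-1}/\mathrm{im}\,u.\]
The functor $\Phi$ commutes with direct sums and turns short exact sequences into long exact sequences. It vanishes precisely on the modules which are free over $R[u]$.

\begin{lemma}\label{L:dade}
\begin{enumerate}
\item $\Phi$ vanishes on modules induced from proper subgroups of $E$.
\item An admissible representation $V$ of $G$ has finite projective dimension if and only if $\Phi_u(V)=0$ for all points $(E,u)$ of $G$.
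\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak{j}$ be the augmentation ideal of $R[E]$, so that $\mathfrak{j}/\mathfrak{j}^2=E\otimes R$. The condition on the $z_i$ says that the class of $u$ lies in $E'\otimes R$ for no proper subgroup $E'$. For such an $E'$, the algebra $R[E]$ is therefore free over its subalgebra $R[E']\otimes R[u]$. This proves (1).

By Dade's lemma, a finite-dimensional $R[E]$-module is projective if and only if it is free over $R[u']$ for all $u'\in\mathfrak{j}\setminus\mathfrak{j}^2$. Freeness over $R[u']$ depends only on $u'$ modulo $\mathfrak{j}^2$; see \cite{Dad}, \cite{Car}, \cite[\S5.8]{Ben}. Every non-zero class in $E\otimes R$ is represented by a point $(E',u')$, where $E'$ is the smallest subgroup such that $E'\otimes R$ contains the class. So (2) follows from \eqref{E:sum} and Lemma \ref{L:pd}.
\end{proof}

\subsection{Types}\label{S:types}
We recall what we need from the theory of simple types \cite{BuK}, in the modular form given in \cite[Chapter III]{V1} and \cite[\S\S3--5]{MS2}. Let $\rho$ be a cuspidal representation of $G_m$. It determines a divisor $f$ of $m$ and a finite field $\mathbf{k}$ of characteristic $p$ and cardinality $Q$. For each $s\geq1$ there are a compact open subgroup $J\subseteq G_{ms}$, an open normal pro-$p$ subgroup $J^1$ with $J/J^1=\overline{G}=\GL_{fs}(\mathbf{k})$, and a representation $\kappa$ of $J$ which is irreducible on $J^1$. The functor $\KK(V)=\Hom_{J^1}(\kappa,V)$ to representations of $\overline{G}$ has the following properties.
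\begin{enumerate}
\item[(T1)] For $s=1$, the representation $\sigma=\KK(\rho\nu^i)$ is independent of $i$, irreducible and cuspidal. It is the reduction of an irreducible representation in characteristic zero of dimension $\prod_{j=1}^{f-1}(Q^j-1)$. The order of $Q^f$ in $R^\times$ is $o(\rho)$.
\item[(T2)] Let $\overline\alpha$ be a composition of $fs$ and $\alpha=(m/f)\overline\alpha$. There are analogous data $(J_\alpha,\kappa_\alpha,\KK_\alpha)$ for $G_\alpha$, and $r_{\overline\alpha}\circ\KK\cong\KK_\alpha\circ r_\alpha$ on representations of finite length. For $\alpha=(m,\dots,m)$ these data are the product of $s$ copies of those for $G_m$. If $\sigma'$ is an irreducible cuspidal representation of the Levi subgroup $\overline{G}_{\overline\alpha}$, then $\kappa_\alpha\otimes\sigma'$ is a maximal simple type. In particular, its compact induction to $G_\alpha$, and that of its dual, have no non-zero proper Jacquet module.
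\item[(T3)] The space $\MM(V)=\Hom_{\overline G}(\sigma^{\times s},\KK(V))$ is a module over the affine Hecke algebra $\HH(s,Q^f)$ of $\GL_s$, whose finite Hecke subalgebra acts as $\End_{\overline G}(\sigma^{\times s})$. If $\pi$ is irreducible with cuspidal support $\sum_{j=1}^s[\rho\nu^{i_j}]$, then $\MM(\pi)$ is simple, and its central character is given by the multiset $\{Q^{fi_j}\}$.
\end{enumerate}
On representations of $J$, the functor $\KK$ is exact and has the exact right adjoint $\kappa\otimes-$. By Lemma \ref{L:pd}, $\KK(V)$ is therefore projective whenever $V$ is admissible of finite projective dimension. The same holds for $\KK_\alpha$.

\begin{lemma}\label{L:cusp}
Let $c$ be a cuspidal representation of $G_m$ with $o(c)=1$. Let $V$ be a representation of $(G_m)^s$ of finite length and finite projective dimension, all of whose composition factors are isomorphic to $c^{\otimes s}$. Then $\ell^s$ divides the length of $V$. In particular, $c$ has infinite projective dimension.
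\end{lemma}
\begin{proof}
Let $L$ be the length of $V$, and apply the above with $\rho=c$ and $\alpha=(m,\dots,m)$. Then $\KK_\alpha(V)$ is a projective representation of $\GL_f(\mathbf{k})^s$ of dimension $L(\dim\sigma)^s$. This dimension is divisible by the $\ell$-part of the order of the group. Up to a power of $p$, that order is $(\dim\sigma)^s(Q^f-1)^s$, and $\ell$ divides $Q^f-1$ by (T1).
\end{proof}

\section{Tate cohomology}\label{S:tate}
Given a point $(E,u)$ of $G_n$, we write $\F^n=W\oplus W^0$, where $W^0$ is the space of $E$-fixed vectors and $W$ is its $E$-stable complement. We put $w=\dim W\geq1$. Let $t\in G_n$ act by $\varpi$ on $W$ and trivially on $W^0$. Since $t$ commutes with $E$, it acts on $\Phi(V)$ for every representation $V$ of $G_n$.

\subsection{Jacquet modules}
For $E$ of order $\ell$, the first lemma is found in \cite[\S3.3]{TV}.

\begin{lemma}\label{L:sheaf}
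Let $X$ be a second countable, locally compact, totally disconnected Hausdorff space with an action of $E$, and let $\mathcal{F}$ be an equivariant sheaf of $R$-vector spaces on $X$. Then restriction induces an isomorphism $\Phi(\Gamma_c(X,\mathcal{F}))\cong\Phi(\Gamma_c(X^E,\mathcal{F}))$.
\end{lemma}
\begin{proof}
For a subgroup $E'$, let $X(E')$ be the locally closed set of points with stabilizer $E'$. The restriction map is surjective, and its kernel has a finite filtration with subquotients $\Gamma_c(X(E'),\mathcal{F})$, $E'\neq E$; see \cite[\S1]{BZ}. The group $E/E'$ acts freely on $X(E')$, so it has a fundamental domain which is open and closed. Hence $\Gamma_c(X(E'),\mathcal{F})$ is induced from $E'$, and Lemma \ref{L:dade}(1) applies.
\end{proof}

The next lemma is an analogue of Casselman's theorem on characters and Jacquet modules \cite{Cas}.

\begin{lemma}\label{L:jac}
Let $N$ be the unipotent radical of the stabilizer in $G_n$ of $W$ or of $W^0$, and let $V$ be a representation of $G_n$. The projection $V\to V_N$ induces an isomorphism $\Phi(V)\cong\Phi(V_N)$. If $V$ has finite length, there is a polynomial $\mu\in R[Y]$ with $\mu(0)\neq0$ such that $\mu(t)=0$ on $\Phi(V)$.
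\end{lemma}
\begin{proof}
The group $N$ is $\Hom(W^0,W)$ or $\Hom(W,W^0)$. Its group $\widehat N$ of smooth characters is the dual vector space, on which $E$ fixes only $0$. By Fourier transform, $V=\Gamma_c(\widehat N,\mathcal{F})$ for an $E$-equivariant sheaf $\mathcal{F}$ whose stalk at $0$ is $V_N$; see \cite[\S5]{BZ}. This is valid over $R$, since $p$ is invertible in $R$ and $R$ contains all $p$-power roots of unity. The first claim now follows from Lemma \ref{L:sheaf}. If $V$ has finite length, then $V_N$ has finite length over $\GL(W)\times\GL(W^0)$. The element $t$ is central in this group, which gives the second claim.
\end{proof}

\subsection{Parabolic induction}\label{S:ind}
Let $n=n_1+n_2$, let $P$ be the stabilizer of $U_0=\F^{n_1}\subseteq\F^n$, and let $I=\pi_1\times\pi_2$ for representations $\pi_i$ of $G_{n_i}$. Through $Pg\mapsto g^{-1}U_0$ we identify $X=P\backslash G_n$ with a Grassmannian, and $I$ with the space of sections of an equivariant sheaf $\mathcal{F}$ on $X$. An $E$-stable subspace $U$ equals $(U\cap W)\oplus(U\cap W^0)$. Hence $t$ fixes $X^E$ pointwise, and $X^E$ is the disjoint union of its open and closed subsets
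\[X_j=\{U\in X^E:\dim(U\cap W)=j\},\qquad0\leq j\leq w.\]
Put $\Gamma_j=\Gamma_c(X_j,\mathcal{F})$. Lemma \ref{L:sheaf} gives a $t$-equivariant decomposition
\begin{equation}\label{E:dec}
\Phi(I)=\bigoplus_{j=0}^w\Phi(\Gamma_j).
\end{equation}

\begin{lemma}\label{L:base}
If $E\subseteq G_{n_1}\times1$, then $\Phi(\Gamma_w)\cong C^\infty(X_w,R)\otimes\Phi(\pi_1)\otimes\pi_2$ and $X_w\neq\emptyset$. If $E\subseteq1\times G_{n_2}$, then $\Phi(\Gamma_0)\cong C^\infty(X_0,R)\otimes\pi_1\otimes\Phi(\pi_2)$ and $X_0\neq\emptyset$.
\end{lemma}
\begin{proof}
In the first case $X_w$ consists of the subspaces containing $W$. It is the orbit of $U_0$ under $\GL(W^0)$, a group which commutes with $E$. Choose a continuous section $X_w\to\GL(W^0)$ of $g\mapsto Pg$. Evaluation along it identifies $\Gamma_w$ with $C^\infty(X_w,\pi_1\otimes\pi_2)$, where $E$ acts on the values. In the second case $X_0$ consists of the subspaces of $W^0$, and the same argument applies.
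\end{proof}

\begin{corollary}\label{C:prod}
Let $\pi_1,\pi_2$ be non-zero of finite length. Then $\pi_1\times\pi_2$ has finite projective dimension if and only if both $\pi_1$ and $\pi_2$ do.
\end{corollary}
\begin{proof}
An elementary abelian subgroup of $G_{n_1}\times G_{n_2}$ lies in the product of its two projections. So if both $\pi_i$ have finite projective dimension, then so does $\pi_1\otimes\pi_2$ by Lemma \ref{L:pd}, and Lemma \ref{L:functors} applies. The converse follows from \eqref{E:dec} and Lemmas \ref{L:base} and \ref{L:dade}(2).
\end{proof}

\subsection{The Bernstein center}
By a theorem of Helm \cite{Hel}, the center of the category of representations of $G_n$ separates irreducible representations with different supercuspidal supports. We combine this with a Brauer homomorphism argument as in \cite{TV}.

\begin{prop}\label{P:stable}
Let $(E,u)$ be a point of $G_n$ with $W^0=0$, and let $\tau$ be an irreducible representation of $G_n$ with $\Phi(\tau)\neq0$. Then $\scusp(\tau)$ is $\nu$-stable.
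\end{prop}
\begin{proof}
Let $\F'$ be the field obtained from $\F$ by adjoining the $\ell$-th roots of unity. It is unramified, and its degree $d$ is the order of $q$ in $R^\times$. Since $W^0=0$, the algebra $\F[E]$ acts on $\F^n$ through a product of copies of $\F'$. If $g$ commutes with $E$, then $\det g$ is a norm from $\F'$, so its valuation is divisible by $d$. Hence $\nu$ is trivial on the centralizer of $E$.

By \eqref{E:sum} there is an open pro-$p$ subgroup $K$ normalized by $E$ with $\Phi(\tau^K)\neq0$. Let $\zeta$ be an element of the center. It acts on the $K$-invariants of every representation through one element $h$ of the Hecke algebra of $(G_n,K)$, and $h$ is invariant under conjugation by $E$. On $\tau^K$ we have
\[\tau(h-\nu h)=\bigl(\zeta(\tau)-\zeta(\tau\nu)\bigr)\,\mathrm{id}.\]
If a double coset $KgK$ is stable under conjugation by $E$, it contains an element fixed by $E$. This is Glauberman's lemma for the transitive action of the pro-$p$ group $K\times K$. Thus $h-\nu h$ vanishes on all $E$-stable double cosets.

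It follows that $\tau(h-\nu h)$ is a sum of operators $\sum_{x\in E/E'}x\varphi x^{-1}$, where $E'\neq E$ and $\varphi\in\End_{E'}(\tau^K)$. Such an operator factors $E$-equivariantly through $\Ind_{E'}^E\tau^K$, so it is zero on $\Phi(\tau^K)$. Therefore $\zeta(\tau)=\zeta(\tau\nu)$ for all $\zeta$, and $\scusp(\tau)=\scusp(\tau\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\pi$ have finite length and infinite projective dimension, and choose a point with $\Phi(\pi)\neq0$. After conjugation, $W^0$ is spanned by the first $n-w$ basis vectors and $W$ by the last $w$. By Lemma \ref{L:jac} we have $\Phi(r_{(n-w,w)}(\pi))\neq0$. Hence some irreducible subquotient $\pi'\otimes\tau$ of this Jacquet module satisfies $\pi'\otimes\Phi(\tau)\neq0$. The right factor $\tau$ has $\nu$-stable support by Proposition \ref{P:stable}. Placing $W$ before $W^0$ gives the left factor.
\end{proof}

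\section{Square-irreducible representations}\label{S:square}
\subsection{An intertwining operator}
Let $\pi$ be an irreducible representation of $G_n$, and let $A=R[T]_{(T-1)}$. Define $\chi\colon G_n\to A^\times$ by $\chi(g)=T^{\val\det g}$. We consider $I=\pi\times\pi$ and the smooth $A[G_{2n}]$-modules
\[I_1=\pi\chi\times\pi,\qquad I_2=\pi\times\pi\chi.\]
Restriction of functions to $K_0=\GL_{2n}(\fo)$ identifies each $I_a$ with $I\otimes_RA$ as a $K_0$-module. Moreover, $I_a/(T-1)I_a=I$ as a $G_{2n}$-module.

The following lemma is a special case of \cite[Lemma 3.1.1]{Dro}, which builds on the intertwining operators of Dat \cite{Dat}. We include the short proof.

\begin{lemma}\label{L:J}
There is an $A[G_{2n}]$-linear map $\mathcal{J}\colon I_1\to I_2$ which is non-zero modulo $T-1$.
\end{lemma}
\begin{proof}
The geometric lemma filters $r_{(n,n)}(I_1\otimes_AR(T))$ with subquotients indexed by $0\leq j\leq n$, where $j$ is the part of the first block that comes from $\pi\chi$. On the $j$-th subquotient, the central element $(\varpi1_n,1_n)$ is annihilated by a polynomial with roots in $T^jR^\times$. So the subquotient for $j=0$, which is $\pi\otimes\pi\chi$, is a direct summand. Frobenius reciprocity gives a non-zero map $\mathcal{J}\colon I_1\otimes_AR(T)\to I_2\otimes_AR(T)$.

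Choose an open pro-$p$ subgroup $K\subseteq K_0$ such that $I^K$ generates $I$. Nakayama's lemma, applied to the invariants under each smaller open subgroup, shows that $I_1^K$ generates $I_1$. The $A$-module $I_1^K$ is finitely generated. After multiplying $\mathcal{J}$ by a power of $T-1$, it therefore maps $I_1^K$ into $I_2$ but not into $(T-1)I_2$.
\end{proof}

\subsection{}
If $\pi\times\pi$ is irreducible, the reduction of $\mathcal{J}$ is a non-zero scalar. The use of this scalar is the basic idea of \cite{KKKO} and \cite{LM}. Here we compare it with the decomposition \eqref{E:dec}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\pi$ be $\square$-irreducible and let $(E,u)$ be a point of $G_n$. By Lemmas \ref{L:pd} and \ref{L:dade} it suffices to show that $\Phi(\pi)=0$. We may assume that $E\subseteq\GL_n(\fo)$. We view $E$ as a subgroup of $G_n\times1\subseteq G_{2n}$, and we form $W$, $w$, $t$ and $\Gamma_j$ with respect to $G_{2n}$ and $I$. Since $E\subseteq K_0$, we have
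\[\Phi(I_a)=\bigoplus_{j=0}^w\Phi(\Gamma_j)\otimes_RA,\qquad a=1,2.\]

We first determine the action of $t$. Let $g\in K_0$ represent a point of $X_j$. Then $gtg^{-1}$ lies in $P$, and the determinants of its two diagonal blocks have valuations $j$ and $w-j$. For $\phi\in I_a$ we have $(t\phi)(g)=\phi(gtg^{-1}\cdot g)$. Let $t_j$ denote the action of $t$ on $\Phi(\Gamma_j)$. Then $t$ acts on the $j$-th summand of $\Phi(I_1)$ by $T^jt_j$, and on the $j$-th summand of $\Phi(I_2)$ by $T^{w-j}t_j$.

Let $\mathcal{J}_w$ be the component of $\Phi(\mathcal{J})$ from the $w$-th summand of $\Phi(I_1)$ to the $w$-th summand of $\Phi(I_2)$. Since $\mathcal{J}$ commutes with $t$, we have
\[\mathcal{J}_w\circ(T^wt_w)=t_w\circ\mathcal{J}_w.\]
By Lemma \ref{L:jac} applied to $I$, there is $\mu\in R[Y]$ with $\mu(0)\neq0$ and $\mu(t_w)=0$. Hence $\mathcal{J}_w\circ\mu(T^wt_w)=0$. As $w\geq1$ and $\mu(0)\neq0$, the polynomials $\mu(Y)$ and $\mu(T^wY)$ are coprime in $R(T)[Y]$. So $\mu(T^wt_w)$ is invertible on $\Phi(\Gamma_w)\otimes R(T)$. The target of $\mathcal{J}_w$ is free over $A$, and we conclude that $\mathcal{J}_w=0$.

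On the other hand, $\mathcal{J}$ is a non-zero scalar modulo $T-1$. The reduction of $\mathcal{J}_w$ is the same scalar acting on $\Phi(\Gamma_w)$. Thus $\Phi(\Gamma_w)=0$, and $\Phi(\pi)=0$ by Lemma \ref{L:base}.
\end{proof}

Together with Lemma \ref{L:pd}, this gives the following.

\begin{corollary}
Let $\pi$ be a $\square$-irreducible representation of $G_n$ and $r\geq1$. The vectors of $\pi$ fixed by $1+\varpi^rM_n(\fo)$ form a projective representation of $\GL_n(\fo/\varpi^r)$. In particular, its dimension is divisible by the $\ell$-part of $\lvert\GL_n(\mathbb{F}_q)\rvert$.
\end{corollary}

\begin{ex}
Let $\rho$ be cuspidal with $o(\rho)>1$. The representation attached to the multisegment $[0,o(\rho)-1]_\rho+[0,0]_\rho$ is $\square$-irreducible by \cite[\S6]{Dro}. So it has finite projective dimension, although its support is not banal.
\end{ex}

\section{Quiver Hecke algebras}\label{S:klr}
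\subsection{}
Let $e\geq2$. Let $\alpha_i$, $i\in\ZZ/e\ZZ$, be the simple roots of type $A^{(1)}_{e-1}$, with the usual symmetric form. The element $\delta=\sum_i\alpha_i$ satisfies $(\delta,\delta)=0$. Let $\beta$ be a sum of $s\geq1$ simple roots, and let $\RR=\RR_\beta$ be the quiver Hecke algebra of the cyclic quiver over a field $\Bbbk$ \cite{KL}, \cite{Rou}. It is defined over $\ZZ$. Its generators are idempotents $1_\bi$, indexed by the sequences $\bi$ of content $\beta$, and elements $x_1,\dots,x_s,\tau_1,\dots,\tau_{s-1}$. It is graded by $\deg x_a=2$ and $\deg\tau_a1_\bi=-(\alpha_{i_a},\alpha_{i_{a+1}})$. We write $M\langle d\rangle$ for a graded module $M$ with its degrees raised by $d$. The following facts are found in \cite{KL}, \cite{Rou}.
\begin{enumerate}
\item[(K1)] Let $\PP=\bigoplus_\bi\Bbbk[x_1,\dots,x_s]1_\bi$. The elements $\tau_v$, $v\in S_s$, defined by a choice of reduced expressions, form a basis of $\RR$ as a left and as a right $\PP$-module. Filter $\RR$ by the length $l(v)$. In the associated graded algebra, $\tau_v\phi=v(\phi)\tau_v$ for $\phi\in\PP$, and $\tau_v\tau_{v'}$ is $\tau_{vv'}$ if $l(vv')=l(v)+l(v')$ and zero otherwise.
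\item[(K2)] The defining relations are preserved when one central element is added to all the $x_a$. There is an anti-automorphism fixing the generators. There is also a graded automorphism sending $1_\bi$ to $1_{\bi^{\mathrm{rev}}}$, where $\bi^{\mathrm{rev}}$ is the reversed sequence.
\item[(K3)] Up to shift there are finitely many graded simple modules $L_b$. They are finite-dimensional and absolutely simple. We normalize them so that the graded dimension of each $1_\bi L_b$ is symmetric about degree $0$. The graded characters of the $L_b\langle d\rangle$ are linearly independent.
\end{enumerate}
Let $P_b$ be the graded projective cover of $L_b$. We say that $\RR$ is \emph{positive} if all the spaces $\Hom_\RR(P_b,P_{b'})$ lie in degrees $\geq0$, with degree zero part $\Bbbk$ for $b=b'$ and $0$ otherwise.

\begin{lemma}\label{L:pos}
For fixed $e$ and $\beta$, the algebra $\RR$ is positive over $\fl$ for all but finitely many $\ell$.
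\end{lemma}
\begin{proof}
In characteristic zero, Varagnolo and Vasserot \cite{VV} identify $\RR$ with the equivariant extension algebra of a direct sum of shifted simple perverse sheaves, in such a way that the $P_b$ correspond to these simple perverse sheaves. Hence $\RR$ is positive over $\mathbb{C}$, and by (K3) also over $\mathbb{Q}$.

The decompositions of the finitely many modules $\RR1_\bi$ into shifts of the $P_b$ are given by finitely many homogeneous elements of $\RR$. They are therefore defined over $\ZZ[1/D]$ for some integer $D\geq1$. For $\ell\nmid D$, the reductions of the $P_b$ have graded $\Hom$-spaces of the same dimensions as over $\mathbb{Q}$. So they are indecomposable and pairwise non-isomorphic up to shift, and every graded indecomposable projective is a shift of one of them. The graded dimension of $1_\bi L_b$ is given by the graded multiplicity of $P_b$ in $\RR1_\bi$. This multiplicity is unchanged by reduction, so the normalization is preserved.
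\end{proof}

\subsection{Degrees in a finite resolution}
\begin{prop}\label{P:window}
Suppose that $\RR$ is positive and that the minimal graded projective resolution $F_\bullet$ of $L=L_b$ is finite. Put $h=(\beta,\beta)/2$. Then every summand $P_{b'}\langle d\rangle$ of $F_j$ satisfies
\[j\leq d\leq j+h.\]
\end{prop}
\begin{proof}
By positivity, a non-zero map $P_{b'}\langle d\rangle\to P_{b''}\langle d'\rangle$ of degree zero is an isomorphism unless $d>d'$. The inequality $d\geq j$ follows from minimality by induction on $j$. We obtain the upper bound by applying this argument to the dual complex.

Let $v_0\in S_s$ be the longest element. For every $\bi$, the degree of $\tau_{v_0}1_\bi$ is
\[-\sum_{a<a'}(\alpha_{i_a},\alpha_{i_{a'}})=s-h.\]
Let $\theta\colon\RR\to\PP$ be the left $\PP$-linear map which extracts the coefficient of $\tau_{v_0}$. Consider the map of left $\RR$-modules
\[\iota\colon\RR\to\Hom_\PP(\RR,\PP)\langle s-h\rangle,\qquad\iota(y)(y')=\theta(y'y).\]
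It has degree zero. By (K1) it is semilinear for the right action of $\PP$, with respect to $v_0$. Also by (K1), if $l(v)+l(v')\leq l(v_0)$, then $\theta(\tau_v\tau_{v'})$ is $1$ for $vv'=v_0$ and $0$ otherwise. So $\iota$ has a unitriangular matrix and is an isomorphism. Since $\RR$ is free over $\PP$, we get
\[\Ext^j_\RR(L,\RR)\cong\Ext^j_\PP(L,\PP)\langle s-h\rangle,\]
and this isomorphism carries the right action of $1_\bi$ to that of $1_{\bi^{\mathrm{rev}}}$.

As $L$ is finite-dimensional, $\Ext^j_\PP(L,\PP)$ is zero for $j\neq s$ and is $L^*\langle-2s\rangle$ for $j=s$, where $L^*$ is the graded dual. Hence $F_\bullet$ has length $s$, and $\Hom_\RR(F_{s-\bullet},\RR)$ is a minimal resolution of the right module $L^\dagger=\Ext^s_\RR(L,\RR)$. The character of $L^\dagger$ is that of $L\langle-s-h\rangle$ with all sequences reversed. By (K2) and (K3), it follows that $L^\dagger\cong L_{b^\dagger}^*\langle-s-h\rangle$ for some $b^\dagger$.

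The right modules $P_{b'}^\sharp=\Hom_\RR(P_{b'},\RR)$ are the projective covers of the $L_{b'}^*$, and they satisfy the same positivity as the $P_{b'}$. A summand $P_{b'}\langle d\rangle$ of $F_j$ gives a summand $P_{b'}^\sharp\langle-d\rangle$ in position $s-j$ of the resolution of $L^\dagger$. By the first paragraph, $-d\geq(-s-h)+(s-j)$. This says that $d\leq j+h$.
\end{proof}

\begin{corollary}\label{C:delta}
Let $\beta=k\delta$ with $k\geq1$. Suppose that $\RR$ is positive and that $s=ke$ is non-zero in $\Bbbk$. Then every graded simple $\RR$-module has infinite projective dimension.
\end{corollary}
\begin{proof}
Let $L=L_b$, and let $z$ be a variable of degree $2$. By (K2) we can make $L\otimes\Bbbk[z]/(z^2)$ into an $\RR$-module, with $x_a$ acting by $x_a+z$ and the other generators acting as before. It is an extension of $L$ by $L\langle2\rangle$. The central element $x_1+\dots+x_s$ has positive degree, so it kills $L$. On the extension it acts by $sz\neq0$. Hence the extension does not split, and $P_b\langle2\rangle$ is a summand of $F_1$. Since $h=0$, Proposition \ref{P:window} shows that $F_\bullet$ cannot be finite.
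\end{proof}

\section{Applications to supercuspidal supports}\label{S:supp}
\subsection{Existence}
\begin{proof}[Proof of Theorem \ref{A}(1)]
A $\nu$-stable support contains a complete line. So if $\fs$ is banal, the claim follows from (C3) and Theorem \ref{B}. Otherwise write
\[\fs=[\rho]+[\rho\nu]+\dots+[\rho\nu^{o(\rho)-1}]+[\rho_1]+\dots+[\rho_r],\]
and let $c$ be as in (C1). By Lemma \ref{L:cusp} and Corollary \ref{C:prod}, the product $c\times\rho_1\times\dots\times\rho_r$ has infinite projective dimension. Hence so does one of its irreducible subquotients, and all of these have support $\fs$.
\end{proof}

\begin{lemma}\label{L:ribbon}
Let $\rho$ be supercuspidal with $e=o(\rho)\geq2$, and let $k\geq0$. There is an irreducible representation $\omega$ with support $\sum_{j=0}^{ke}[\rho\nu^j]$ such that $[\rho]$ occurs strictly more often than $[\rho\nu]$ in the support of every right factor of $\omega$.
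\end{lemma}
\begin{proof}
Lift $\rho$ to an integral cuspidal representation $\tilde\rho$ over $\ql$ \cite[III.5.10]{V1}. By \cite[\S2]{Zel}, the irreducible subquotients of $\tilde\rho\times\tilde\rho\nu\times\dots\times\tilde\rho\nu^{ke}$ correspond to the ways of prescribing, for each $0\leq j<ke$, which of $j$ and $j+1$ comes first. The cuspidal Jacquet module of such a subquotient is the sum of the $\tilde\rho\nu^{j_0}\otimes\dots\otimes\tilde\rho\nu^{j_{ke}}$ over all orderings $(j_0,\dots,j_{ke})$ obeying the prescription.

Let $\tilde\omega$ be the subquotient for which $j+1$ comes before $j$ exactly when $e\mid j$. The support of a right factor of $\tilde\omega$ is $\sum_{j\in S}[\tilde\rho\nu^j]$, where $S$ is a non-empty final part of such an ordering. If $j\in S$ and $e\nmid j$, then $j+1\in S$. If $j\in S$ and $j\equiv1\bmod e$, then also $j-1\in S$. Thus $S$ contains a multiple of $e$, and with each $j\equiv1$ it contains both $j-1$ and $j-1+e$. So $S$ has more elements congruent to $0$ than to $1$ modulo $e$.

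On Grothendieck groups, reduction modulo $\ell$ commutes with parabolic induction and restriction; see \cite{Dat}, \cite[\S1]{MS1}. Hence any irreducible subquotient $\omega$ of the reduction of $\tilde\omega$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Let $\fs'$ be a component of $\fs$. Its multiplicities are not constant along its line, so this line has $e\geq2$ elements. Let $k\geq0$ be the smallest multiplicity. Going around the line, we find $\rho$ such that $[\rho\nu]$ has multiplicity $k$ and $[\rho]$ has multiplicity greater than $k$. Then
\[\fs'=\sum_{j=0}^{ke}[\rho\nu^j]+[\rho_1]+\dots+[\rho_r],\qquad\rho_i\not\cong\rho\nu.\]
Put $\Pi_{\fs'}=\omega\times\rho_1\times\dots\times\rho_r$, with $\omega$ as in Lemma \ref{L:ribbon}. By (C3), the support of a right factor of $\Pi_{\fs'}$ either contains $[\rho]$ more often than $[\rho\nu]$, or does not contain $[\rho\nu]$. In both cases it is not $\nu$-stable.

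Let $\pi$ be an irreducible subquotient of the product of the $\Pi_{\fs'}$ over all components. It has support $\fs$. Every component of a $\nu$-stable support is $\nu$-stable, so by (C3) no right factor of $\pi$ has $\nu$-stable support. Theorem \ref{B} shows that $\pi$ has finite projective dimension.
\end{proof}

\subsection{Non-existence}
\begin{prop}\label{P:hecke}
Let $\rho$ be a cuspidal representation of $G_m$ with $o(\rho)\geq2$. Let $\pi$ be an irreducible representation of $G_{ms}$ with cuspidal support in $\ZZ[\rho]$. If $\pi$ has finite projective dimension, then so does the $\HH(s,Q^f)$-module $\MM(\pi)$.
\end{prop}
\begin{proof}
We use the notation of \S\ref{S:types}. By (T1), $\ell$ does not divide $Q^f-1$, so $\sigma$ is the reduction of a character of defect zero. Hence $\sigma$ and $\sigma^{\times s}$ are projective. The representation $\KK(\pi)$ is projective as well.

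We claim that every irreducible quotient $D$ of $\KK(\pi)$ is a quotient of $\sigma^{\times s}$. Choose $\overline\alpha$ such that $r_{\overline\alpha}(D)$ has an irreducible cuspidal quotient $\sigma'$. By (T2), $\sigma'$ is a quotient of $\KK_\alpha(r_\alpha(\pi))$. This gives a non-zero map
\[r_\alpha(\pi)\to\Ind_{J_\alpha}^{G_\alpha}(\kappa_\alpha\otimes\sigma').\]
Its image has finite length, and the contragredient of the image is a quotient of $\cInd_{J_\alpha}^{G_\alpha}(\kappa_\alpha\otimes\sigma')^\vee$. By (T2), all composition factors of the image are cuspidal. So $r_\alpha(\pi)$ has a cuspidal irreducible quotient, and the uniqueness of the cuspidal support forces $\alpha=(m,\dots,m)$. Every composition factor of $r_\alpha(\pi)$ is then a tensor product of members of $\ZZ[\rho]$, so $\sigma'\cong\sigma^{\otimes s}$. As $\sigma^{\otimes s}$ is projective, it is a direct summand of $r_{\overline\alpha}(D)$. The claim follows by adjunction.

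Consequently $\KK(\pi)$ is a direct summand of a sum of copies of $\sigma^{\times s}$. By (T3), $\MM(\pi)$ is projective over the finite Hecke algebra $\HH_0$.

The algebra $\HH=\HH(s,Q^f)$ is the Iwahori--Hecke algebra of $\GL_s$ over a local field with residue cardinality $Q^f$. By \cite[\S3]{OS}, it has a finite bimodule resolution whose terms are sums of bimodules $\HH\otimes_{\HH_C^\dagger}\HH$, twisted by sign characters. Here $C$ runs over facets of a chamber, and $\HH$ is free over $\HH_C^\dagger$ on both sides. So it suffices to show that $\MM(\pi)$ has finite projective dimension over each $\HH_C^\dagger$ \cite[Proposition 1.2]{OS}. This algebra is the crossed product of a parahoric subalgebra $\HH_C$ with an infinite cyclic group, and $\HH_C$ is conjugate in $\HH$ to a parabolic subalgebra of $\HH_0$. Thus $\MM(\pi)$ is projective over $\HH_C$, and has projective dimension at most $1$ over $\HH_C^\dagger$.
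\end{proof}

By Lemma \ref{L:pos} we can choose $c(n)\geq n$ such that $\RR_{k\delta}$ is positive over $\fl$ whenever $\ell>c(n)$, $e\geq2$, $k\geq1$ and $ke\leq n$. This choice does not involve $\F$.

\begin{proof}[Proof of Theorem \ref{A}(3)]
Let $\ell>c(n)$, and suppose that $\pi$ is irreducible with support $\fs$ and of finite projective dimension. Write $\pi=\pi_1\times\dots\times\pi_r$ as in (C2). By Corollary \ref{C:prod}, each $\pi_i$ has finite projective dimension.

Suppose first that some $\pi_i$ has cuspidal support $s[c]$, where $c$ is a cuspidal representation of $G_m$ with $o(c)=1$. By the geometric lemma, $r_{(m,\dots,m)}(\pi_i)$ has between $1$ and $s!$ composition factors, all isomorphic to $c^{\otimes s}$. By Lemmas \ref{L:functors} and \ref{L:cusp}, their number is divisible by $\ell^s$. This is impossible, since $\ell>n\geq s$.

By (C1), the cuspidal support of $\pi$ therefore consists of supercuspidal representations, and it equals $\fs$. As $\fs$ has a $\nu$-stable component, some $\pi_i$ has cuspidal support $k\sum_{j=0}^{e-1}[\rho\nu^j]$, with $e=o(\rho)\geq2$ and $k\geq1$. Put $s=ke\leq n$. By Proposition \ref{P:hecke}, the simple module $\MM(\pi_i)$ has finite projective dimension over $\HH=\HH(s,Q^f)$. The parameter $Q^f$ has order $e$, and each of its $e$ powers occurs $k$ times in the central character.

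By \cite{BK} and \cite[\S3.2]{Rou}, the finite-dimensional $\HH$-modules with this generalized central character form a category equivalent to that of the finite-dimensional $\RR_{k\delta}$-modules on which the $x_a$ act nilpotently. The simple objects of the latter are the $L_b$. Both algebras are finite over noetherian centers. By the Artin--Rees lemma, $\Ext$-groups in these categories agree with those in the categories of all modules. So $\MM(\pi_i)$ corresponds to a simple module $L_b$ with $\Ext^j(L_b,L_{b'})=0$ for all $b'$ and all large $j$. The minimal resolution of $L_b$ is then finite, contrary to Corollary \ref{C:delta}.
\end{proof}

\subsection{Derivatives}
Theorem \ref{A}(3) also gives a necessary condition in the other supports. Let $\rho$ be a cuspidal representation of $G_m$ with $o(\rho)>1$, and let $\pi$ be an irreducible representation of $G_n$. For each $a\geq1$, the product $\rho^{\times a}$ is irreducible, and it is the only irreducible representation with support $a[\rho]$. Suppose that $\rho$ is a right factor of $\pi$, and take $a$ maximal such that $\rho^{\times a}$ is one. By \cite[\S4.1]{Dro}, the Jacquet module $r_{(n-am,am)}(\pi)$ has exactly one composition factor of the form $\pi'\otimes\rho^{\times a}$, and it has multiplicity one. We call $\pi'$ a \emph{highest derivative} of $\pi$, and we use the same name for the analogous construction on the left.

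\begin{corollary}
If $\pi$ has finite projective dimension, then so do its highest derivatives. If moreover $\ell>c(n)$, then no representation obtained from $\pi$ by a sequence of highest derivatives has a support with a $\nu$-stable component.
\end{corollary}
\begin{proof}
The center of the category of representations of $G_{am}$ separates supports. So $\pi'\otimes\rho^{\times a}$ is a direct summand of $r_{(n-am,am)}(\pi)$, and $\pi'$ has finite projective dimension by Lemmas \ref{L:functors} and \ref{L:pd}. The argument on the left is the same. Our constant $c(n)$ also serves for all smaller $n$, so the second claim follows from Theorem \ref{A}(3).
\end{proof}

Positivity of $\RR_{k\delta}$ can fail in small characteristic, and the proof of Proposition \ref{P:window} then breaks down. We expect, but have not proved, that the conclusion survives.

\begin{conjecture}
Theorem \ref{A}(3) holds for every $\ell\neq p$.
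\end{conjecture}

\end{document}
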